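\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newcommand{\I}{\sqsubset}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\begin{document}
\title{Commuting ultrafilters and four measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two countably complete ultrafilters can commute under the tensor product although their Cartesian product is not an ultrafilter, and that two countably complete ultrafilters can be internal to each other without commuting. The first example shows that Goldberg's conjecture on products of ultrafilters is independent of ZFC. The second answers his question about 2-cycles in the internal relation. The existence of either example is equiconsistent with four measurable cardinals.
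\end{abstract}

\section{Introduction}
There are several senses in which two countably complete ultrafilters \(U\) and \(W\) can be independent of each other. Consider the following, which are defined in Section~\ref{Prelim}:
\begin{enumerate}
\item[(1)] The Cartesian product \(U\times W\) is an ultrafilter.
\item[(2)] \(U\) and \(W\) commute: \(U\ltimes W = U\rtimes W\).
\item[(3)] Each is internal to the other: \(U\I W\) and \(W\I U\).
\item[(4)] \(j_U\) and \(j_W\) have no common discontinuity point.
\end{enumerate}
Each condition implies the next. The first was studied by Blass \cite{Blass}, the second is the conclusion of Kunen's commuting ultrapowers lemma, and the third was introduced by Goldberg \cite{IR}. This paper determines whether the implications can be reversed.

Goldberg \cite{IR} showed that (3) implies (2) under the Ultrapower Axiom and asked whether ZFC suffices; the question reappears in \cite{UA}. The main conjecture of his paper \cite{Products} is that (2) implies (1) for arbitrary ultrafilters. He proved there that under GCH, conditions (1), (2), and (3) are equivalent to each other and to the statement that for every \(\lambda\), one of the two ultrafilters is both \(\lambda\)-indecomposable and \(\lambda^+\)-indecomposable. Recently Engstr\"om \cite{Engstrom} obtained, from a measurable cardinal, a counterexample to the analogous statement for filters. The ultrafilter problems were left open.

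We show that all three implications can be strict in a single model.

\begin{thm}\label{Main}
Suppose \(\delta_0<\delta_1<\mu_0<\mu_1\) are measurable cardinals. There is a set generic extension, with no new \(\delta_1\)-sequences of ordinals, in which to each injection \(r:\omega\to\omega\) one can assign countably complete ultrafilters \(U_r\) on \(\delta_0\times\mu_0\) and \(W_r\) on \(\delta_1\times\mu_1\) so that the following hold for all \(r\) and \(s\):
\begin{enumerate}
\item[(a)] \(U_r\times W_s\) is not an ultrafilter.
\item[(b)] \(U_r\) and \(W_s\) commute if and only if \(r=s\).
\item[(c)] \(U_r\I W_s\) if and only if \(\ran(r)\subseteq\ran(s)\), and \(W_s\I U_r\) if and only if \(\ran(s)\subseteq\ran(r)\).
\item[(d)] \(j_{U_r}\) and \(j_{W_s}\) have no common discontinuity point. Moreover \(U_r\) is \(\lambda\)-indecomposable for all infinite cardinals \(\lambda\notin\{\delta_0,\mu_0\}\), and \(W_s\) is \(\lambda\)-indecomposable for all infinite cardinals \(\lambda\notin\{\delta_1,\mu_1\}\).
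\end{enumerate}
\end{thm}

Taking \(r=s\) refutes the conjecture of \cite{Products} in this model. Taking \(r\) and \(s\) to be distinct permutations answers the question of \cite{IR} negatively. Taking \(r\) and \(s\) with disjoint ranges gives a pair that satisfies (4), as well as Goldberg's indecomposability criterion, although neither ultrafilter is internal to the other.

The large cardinal hypothesis is optimal.

\begin{thm}\label{Lower}
If there is no inner model with four measurable cardinals, then \textnormal{(1)--(4)} are equivalent for all countably complete ultrafilters \(U\) and \(W\).
\end{thm}

\begin{cor}\label{Equicon}
The following are equiconsistent over ZFC:
\begin{enumerate}
\item[(i)] There are four measurable cardinals.
\item[(ii)] There are commuting countably complete ultrafilters whose Cartesian product is not an ultrafilter.
\item[(iii)] There are countably complete ultrafilters \(U\) and \(W\) that do not commute, yet \(U\I W\) and \(W\I U\).
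\item[(iv)] There are countably complete ultrafilters that satisfy \textnormal{(4)} but not \textnormal{(3)}.
\end{enumerate}
In particular, if four measurable cardinals are consistent, then the conjecture of \cite{Products} is independent of ZFC.\qed
\end{cor}

Here is the idea of the construction. We add a generic coloring of \(\mu_0\times\mu_1\) with no large homogeneous rectangle, which takes care of (a). We then have to lift two commuting embeddings of the ground model so that the lifts still commute. Lifting the ultrapower by a measure on \(\mu_k\) requires a new Cohen generic. If we first take the ultrapower by a measure on \(\delta_k\), this generic can be supplied by a factor of the forcing itself. That factor must be lifted in turn, and so the forcing becomes a two-dimensional array. One embedding is lifted by shifting the array horizontally and the other by shifting it vertically. The lifts commute because the shifts do.

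Forcing with the ultrapower of a Cohen poset in order to lift an embedding is an idea of Woodin (see \cite{Cummings}), and varying a generic to obtain many lifts goes back to Kunen and Paris \cite{KunenParis}. As we recall, Gitik has used related methods to put a countably complete uniform ultrafilter on a regular limit cardinal that is not a strong limit. We claim no novelty for the lifting of a single embedding.

\section{Commuting ultrapowers}\label{Prelim}
We begin with the definitions and the facts we will cite.

\begin{defn}
Suppose \(U\) and \(W\) are ultrafilters on \(X\) and \(Y\). Their {\it Cartesian product} \(U\times W\) is the filter generated by the sets \(A\times B\) with \(A\in U\) and \(B\in W\). Their {\it tensor products} are
\begin{align*}
U\ltimes W&=\{R\subseteq X\times Y:\forall^U x\ \forall^W y\ (x,y)\in R\},\\
U\rtimes W&=\{R\subseteq X\times Y:\forall^W y\ \forall^U x\ (x,y)\in R\}.
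\end{align*}
We say \(U\) is {\it \(\lambda\)-indecomposable} if every function from \(X\) to \(\lambda\) takes fewer than \(\lambda\) values on some set in \(U\).
\end{defn}

If \(U\) is countably complete, \(j_U:V\to M_U\) denotes its ultrapower embedding. An embedding \(j\) is {\it discontinuous} at a limit ordinal \(\alpha\) if \(\sup j[\alpha]<j(\alpha)\).

\begin{defn}
For countably complete \(U\) and \(W\), we write \(U\I W\) if \(j_U\restriction x\in M_W\) for every \(x\in M_W\).
\end{defn}

If \(h\) and \(k\) are ultrapower embeddings of \(V\), then \(h(k)=\bigcup_\alpha h(k\restriction V_\alpha)\) is an embedding of \(h(V)\), and \(h(k)\circ h=h\circ k\). We say \(h\) and \(k\) {\it commute} if
\[h(k)=k\restriction h(V)\quad\text{and}\quad k(h)=h\restriction k(V).\]
In this case \(h\circ k=k\circ h\), and \(h(k[X])=k[h(X)]\) for every set \(X\). An embedding that commutes with \(k\) and with \(k'\) also commutes with \(k\circ k'\).

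\begin{thm}[{\cite[Sections 2.3 and 3.1]{IR}}]\label{Cited}
Suppose \(U\) and \(W\) are countably complete ultrafilters and \(U\) is on \(X\).
\begin{enumerate}
\item[(i)] \textnormal{(Kunen)} If \(W\) is \(|X|^+\)-complete, then \(j_U\) and \(j_W\) commute.
\item[(ii)] \(U\ltimes W=U\rtimes W\) if and only if \(j_U(j_W)=j_W\restriction M_U\), if and only if \(j_U\) and \(j_W\) commute.
\item[(iii)] If \(U\I W\) and \(W\I U\), then \(j_U\) and \(j_W\) have no common discontinuity point.\qed
\end{enumerate}
\end{thm}

Since \(U\times W\) is contained in both tensor products, (1) implies (2). Theorem~\ref{Cited} shows that (2) implies (3) and (3) implies (4).

\section{The forcing}\label{Forcing}
Throughout Sections~\ref{Forcing} and~\ref{Examples}, we fix measurable cardinals \(\delta_0<\delta_1<\mu_0<\mu_1\). For \(k<2\), let \(D_k\) and \(E_k\) be normal measures on \(\delta_k\) and \(\mu_k\), and set
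\[d_k=j_{D_k},\qquad e_k=j_{E_k},\qquad j_k=d_k\circ e_k,\qquad M_k=j_k(V).\]
The embeddings \(d_0,d_1,e_0,e_1\) commute pairwise by Kunen's lemma. Hence \(j_0\) and \(j_1\) commute. The embedding \(j_k\) is the ultrapower by \(D_k\ltimes E_k\), so every element of \(M_k\) has the form \(j_k(f)(\delta_k,\mu_k)\). Note that \(M_k\subseteq d_k(V)\), and that both models are closed under \(\omega\)-sequences.

\subsection{Ultrapowers of Cohen forcing}
For any set \(X\), let \(\bA(X)\) be the poset of partial functions from \(X\) to \(2\) of cardinality at most \(\delta_1\), ordered by reverse inclusion. It is \(\delta_1^+\)-closed and \((2^{\delta_1})^+\)-cc.

By a {\it projection} we mean an order preserving surjection \(\pi\) such that whenever \(q\leq\pi(p)\), there is some \(p'\leq p\) with \(\pi(p')\leq q\).

\begin{defn}
A poset is {\it tame} if it is the image of some \(\bA(X)\) under a projection.
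\end{defn}

\begin{lma}\label{Tame}
The tame posets are closed under \(d_0\), \(d_1\), and countable products with full support. A tame poset is \((2^{\delta_1})^+\)-cc. The intersection of \(\delta_1\) many of its dense open subsets is dense, both in \(V\) and in any generic extension with no new \(\delta_1\)-sequences of ordinals.
\end{lma}
\begin{proof}
A full support product of at most \(\delta_1\) posets \(\bA(X_i)\) is isomorphic to \(\bA(\bigsqcup_i X_i)\). This gives closure under countable products. If \(\pi:\bA(X)\to\bB\) is a projection, then so is the map
\[f\mapsto[\pi\circ f]_{D_k}\]
from \(\bA(X)^{\delta_k}\) onto \(d_k(\bB)\): to refine \(f\), refine \(f(z)\) for \(D_k\)-almost all \(z\) and leave the other values unchanged. So \(d_k(\bB)\) is tame. The chain condition and distributivity pass from \(\bA(X)\) to its projections, and \(\bA(X)\) remains \(\delta_1^+\)-closed in the extensions in question.
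\end{proof}

The next lemma is the source of our generics. A generic for \(d_k(\bB)\) turns out to be generic over the ultrapower of the very extension that it produces.

\begin{lma}\label{SelfGeneric}
Fix \(k<2\), and write \(\delta,D,d\) for \(\delta_k,D_k,d_k\). Suppose \(\bQ\) and \(\bB\) are tame and \(G=G'\times H\) is \(V\)-generic for \(\bQ\times d(\bB)\). Then \(d\) lifts to an embedding \(\hat d\) of \(V[G]\) such that \(\hat d(G)\) is generated by \(d[G]\), and \(H\) is generic over \(\hat d(V[G])=d(V)[\hat d(G)]\).
\end{lma}
\begin{proof}
By Lemma~\ref{Tame}, \(G\) adds no \(\delta\)-sequences of elements of \(V\). So \(D\) is an ultrafilter in \(V[G]\), and its ultrapower embedding \(\hat d\) extends \(d\). By distributivity, any \(\delta\) elements of \(G\) have a lower bound in \(G\). Hence \(d[G]\) generates \(\hat d(G)\).

Every dense open subset of \(d(\bB)\) in \(\hat d(V[G])\) is represented by a \(\delta\)-sequence of dense open subsets of \(\bB\), whose intersection is dense by Lemma~\ref{Tame}. It therefore suffices to show that \(H\) meets \(\hat d(\mathcal D)\) for every dense set \(\mathcal D\subseteq\bB\) in \(V[G]\).

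Work in \(V\). Fix projections \(\rho:\bA(Y)\to\bQ\) and \(\pi:\bA(X)\to\bB\), and let
\[\Pi(u,f)=(\rho(u),[\pi\circ f]_D)\]
be the induced projection from \(\bA(Y)\times\bA(X)^\delta\) onto \(\bQ\times d(\bB)\). Suppose \(\Pi(u_0,f_0)\) forces that \(\dot{\mathcal D}\) is dense in \(\bB\). We build a decreasing sequence \(\langle(u_z,f_z):z<\delta\rangle\), taking unions at limit stages. Given \((u_z,f_z)\), choose \(a_z\leq\pi(f_z(z))\) and \((u_{z+1},f_{z+1})\leq(u_z,f_z)\) such that
\[\Pi(u_{z+1},f_{z+1})\Vdash a_z\in\dot{\mathcal D}.\]
Let \(u=\bigcup_{z<\delta}u_z\) and \(b=[z\mapsto a_z]_D\). If \(y\leq z<\delta\), then
\[a_z\leq\pi(f_z(z))\leq\pi(f_y(z)).\]
Thus \(b\leq[\pi\circ f_y]_D\) for all \(y<\delta\), and \((\rho(u),b)\) extends every \(\Pi(u_y,f_y)\). This condition forces every \(a_z\) into \(\dot{\mathcal D}\). By \L o\'s's theorem, it forces that \(b\in\hat d(\dot{\mathcal D})\cap\dot H\). The lemma follows by density.
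\end{proof}

\subsection{The array}
For any set \(X\), let \(N_k(X)=e_k(X)\setminus e_k[X]\). These are the new coordinates that must be filled in to lift \(e_k\) through \(\bA(X)\). Since \(e_0\) and \(e_1\) commute, we have \(e_0(e_1[X])=e_1[e_0(X)]\), and this set contains \(e_0[e_1[X]]\). It follows that
\begin{equation}\label{NN}
N_0(N_1(X))=e_0(e_1(X))\setminus\big(e_0[e_1(X)]\cup e_1[e_0(X)]\big)=N_1(N_0(X)).
\end{equation}

\begin{defn}
For \(m,n<\omega\), let \(w_{m,n}=d_0^m\circ d_1^n\), where the exponents denote repeated composition, and let
\begin{align*}
\Lambda_{m,n}&=N_0^mN_1^n(\mu_0\times\mu_1),\\
\Sigma_{m,n}&=w_{m,n}(\Lambda_{m,n}),\\
\bP_{m,n}&=w_{m,n}(\bA(\Lambda_{m,n})).
\end{align*}
Our forcing is the full support product \(\bP=\prod_{m,n<\omega}\bP_{m,n}\).
\end{defn}

Thus a condition is an array \(p=\langle p_{m,n}\rangle\) in which \(p_{m,n}\) is a partial function from \(\Sigma_{m,n}\) to \(2\). By \eqref{NN},
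\[\Lambda_{m+1,n}=N_0(\Lambda_{m,n})\quad\text{and}\quad\Lambda_{m,n+1}=N_1(\Lambda_{m,n}).\]
Similarly \(w_{m+1,n}=d_0\circ w_{m,n}\) and \(w_{m,n+1}=d_1\circ w_{m,n}\).

By Lemma~\ref{Tame}, \(\bP\) is tame. So it adds no \(\delta_1\)-sequences of ordinals, and it preserves all cardinals and cofinalities outside the interval \((\delta_1^+,2^{\delta_1}]\). In particular, \(\mu_0\) and \(\mu_1\) remain regular limit cardinals.

\begin{lma}\label{Factor}
The map \((q,b)\mapsto e_0(q)\cup b\) is an isomorphism
\[d_0(\bP_{m,n})\times\bP_{m+1,n}\to j_0(\bP_{m,n})\]
that belongs to \(d_0(V)\). Moreover if \(Z\subseteq\Sigma_{m,n}\) and \(|Z|<\mu_0\), then \(j_0(Z)\) is disjoint from \(\Sigma_{m+1,n}\). The same holds with \(d_1,e_1,j_1\) and \((m,n+1)\) in place of \(d_0,e_0,j_0\) and \((m+1,n)\).
\end{lma}
\begin{proof}
Let \(X=\Lambda_{m,n}\). Since \(e_0(V)\) is closed under \(\delta_1\)-sequences, \(e_0(\bA(X))=\bA(e_0(X))\). If \(q\in\bA(X)\), then \(e_0(q)=q\circ e_0^{-1}\). Hence \((q,b)\mapsto e_0(q)\cup b\) is an isomorphism
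\[\bA(X)\times\bA(N_0(X))\to e_0(\bA(X)).\]
Apply \(w_{m+1,n}\) to this isomorphism. Because \(w_{m+1,n}\) and \(w_{m,n}\) commute with \(e_0\), the result is the map in the statement. It lies in \(w_{m+1,n}(V)\subseteq d_0(V)\).

Applying \(w_{m+1,n}\) to the definition of \(N_0(X)\) gives
\[\Sigma_{m+1,n}=j_0(\Sigma_{m,n})\setminus e_0[d_0(\Sigma_{m,n})].\]
If \(|Z|<\mu_0\), then \(|d_0(Z)|<\mu_0\), so \(j_0(Z)=e_0(d_0(Z))=e_0[d_0(Z)]\). This proves the second assertion. The proof for \(j_1\) is the same.
\end{proof}

\subsection{Lifting the embeddings}
To obtain a family of lifts, we set aside a small block of coordinates whose rows can be rearranged. Let
\[\Gamma_0=[\mu_0,\mu_0+\delta_1^+)\times[\mu_1,\mu_1+\omega).\]
Take \(X=\mu_0\times\mu_1\) in \eqref{NN}. Elements of \(e_0[e_1(X)]\) have first coordinate below \(\mu_0\), and elements of \(e_1[e_0(X)]\) have second coordinate below \(\mu_1\). Therefore \(\Gamma_0\subseteq\Lambda_{1,1}\). Let \(\nu=w_{1,1}(\delta_1^+)\), so that \(\nu<\mu_0\), and let
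\[\Gamma=w_{1,1}(\Gamma_0)=[\mu_0,\mu_0+\nu)\times[\mu_1,\mu_1+\omega)\subseteq\Sigma_{1,1}.\]

\begin{defn}
Suppose \(r:\omega\to\omega\) is an injection. Let \(\tilde r:\Sigma_{1,1}\to\Sigma_{1,1}\) send each \((\alpha,\mu_1+\ell)\in\Gamma\) to \((\alpha,\mu_1+r(\ell))\) and fix all other points. For \(p\in\bP\), let \(p^r\) be the array obtained from \(p\) by replacing \(p_{1,1}\) with \(p_{1,1}\circ\tilde r\). Define \(\theta_k^r:\bP\to j_k(\bP)\) by
\begin{align*}
\theta_0^r(p)_{m,n}&=j_0(p_{m,n})\cup p^r_{m+1,n},\\
\theta_1^r(p)_{m,n}&=j_1(p_{m,n})\cup p^r_{m,n+1}.
\end{align*}
\end{defn}

Note that \(\tilde r\in w_{1,1}(V)\), so \(p^r\in\bP\). By Lemma~\ref{Factor} and the closure of \(M_k\) under \(\omega\)-sequences, \(\theta_k^r\) does map into \(j_k(\bP)\). It is order preserving, and \(\theta^r_k(p)\leq j_k(p)\).

Now fix a \(V\)-generic filter \(G\subseteq\bP\). Let \(g\) be the array of total functions
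\[g_{m,n}=\bigcup\{p_{m,n}:p\in G\}:\Sigma_{m,n}\to2.\]
One can recover \(G\) from \(g\) as the set of \(p\in\bP\) with \(p_{m,n}\subseteq g_{m,n}\) for all \(m\) and \(n\). For \(\ell<\omega\), define \(c_\ell:\nu\to2\) by
\[c_\ell(\xi)=g_{1,1}(\mu_0+\xi,\mu_1+\ell).\]
These are the rows of \(g_{1,1}\restriction\Gamma\). By genericity they are pairwise distinct.

\begin{lma}\label{Lift}
For \(k<2\) and any injection \(r\), the set \(\theta_k^r[G]\) generates a filter \(G_k^r\subseteq j_k(\bP)\) that is generic over \(M_k\) and contains \(j_k[G]\). If \(\ell\notin\ran(r)\), then \(c_\ell\notin M_k[G_k^r]\).
\end{lma}
\begin{proof}
We take \(k=0\); the other case is symmetric. The posets
\[\bQ=\prod_n\bP_{0,n}\quad\text{and}\quad\bB=\prod_{m,n}w_{m,n}(\bA(\Lambda_{m+1,n}))\]
are tame, and \(d_0(\bB)=\prod_{m,n}\bP_{m+1,n}\). Thus \(\bP\cong\bQ\times d_0(\bB)\). Let \(H\) be the part of \(G\) on the second factor. By Lemma~\ref{SelfGeneric}, \(H\) is generic over \(Q=d_0(V)[\hat d_0(G)]\).

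Let \(H^r=\{\langle p^r_{m+1,n}\rangle:p\in G\}\). In \(d_0(V)\), the poset \(d_0(\bB)\) splits into two factors: the conditions on the rows of \(\Gamma\) with index outside \(\ran(r)\), and the conditions on all the remaining coordinates. Composition with \(\tilde r\) is an isomorphism from the second factor onto \(d_0(\bB)\). By the product lemma, \(H^r\) is \(d_0(\bB)\)-generic over \(Q\). Also, if \(\ell\notin\ran(r)\), then \(c_\ell\) is generic over \(Q[H^r]\) for the atomless poset \(w_{1,1}(\bA(\delta_1^+))\), so \(c_\ell\notin Q[H^r]\).

By the product lemma again, \(\hat d_0(G)\times H^r\) is generic over \(d_0(V)\) for \(d_0(\bP)\times d_0(\bB)\). It is generated by the pairs
\[(d_0(p),\langle p^r_{m+1,n}\rangle),\qquad p\in G.\]
The isomorphisms of Lemma~\ref{Factor} combine to an isomorphism in \(d_0(V)\) from \(d_0(\bP)\times d_0(\bB)\) onto \(j_0(\bP)\). This sends the displayed pair to \(\theta_0^r(p)\), since \(e_0\circ d_0=j_0\). Hence \(G_0^r\) is generic over \(d_0(V)\), and so over \(M_0\). It contains \(j_0[G]\) because \(\theta_0^r(p)\leq j_0(p)\). Finally \(M_0[G_0^r]\subseteq Q[H^r]\), which proves the last assertion.
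\end{proof}

It follows that in \(V[G]\), the embedding \(j_k\) lifts to
\[j_k^r:V[G]\to M_k[G_k^r]\]
with \(j_k^r(G)=G_k^r\). Every element of \(M_k[G_k^r]\) has the form \(j_k^r(f)(\delta_k,\mu_k)\), so \(j_k^r\) is an ultrapower embedding.

\begin{defn}
Let \(U_r\) be the ultrafilter on \(\delta_0\times\mu_0\) derived from \(j_0^r\) using \((\delta_0,\mu_0)\). Let \(W_r\) be the ultrafilter on \(\delta_1\times\mu_1\) derived from \(j_1^r\) using \((\delta_1,\mu_1)\).
\end{defn}

Thus \(j_{U_r}=j_0^r\) and \(j_{W_r}=j_1^r\). The ultrafilter \(U_r\) is \(\delta_0\)-complete, and \(W_r\) is \(\delta_1\)-complete.

\section{The counterexamples}\label{Examples}
In this section we work in \(V[G]\) and verify the four parts of Theorem~\ref{Main}.

\subsection{Composing the lifts}
The relationship between \(U_r\) and \(W_s\) is determined by the following computation.

\begin{lma}\label{Corner}
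The arrays \(j_0^r(j_1^s(g))\) and \(j_1^s(j_0^r(g))\) agree except possibly on \(\Gamma\) in the entry \((0,0)\). There the rows of the first array are \(\langle c_{r(\ell)}:\ell<\omega\rangle\), and the rows of the second are \(\langle c_{s(\ell)}:\ell<\omega\rangle\).
\end{lma}
\begin{proof}
The filter \(j_1^s(G)\) is generated by \(\theta_1^s[G]\). By elementarity, \(j_0^r(j_1^s(G))\) is generated by \(j_0(\theta_1^s)[G_0^r]\), and hence by the conditions \(j_0(\theta_1^s)(\theta_0^r(p))\) for \(p\in G\).

Fix \(p\in G\) and let \(q=\theta_0^r(p)\). Since \(j_0(j_1)=j_1\restriction M_0\),
\[j_0(\theta_1^s)(q)_{m,n}=j_1(q_{m,n})\cup q'_{m,n+1},\]
where \(q'\) is \(q\) with \(q_{1,1}\) replaced by \(q_{1,1}\circ j_0(\tilde s)\). Now \(q_{1,1}=j_0(p_{1,1})\cup p_{2,1}\). The map \(j_0(\tilde s)\) sends \(j_0(\Gamma)\) into itself and is the identity elsewhere. By Lemma~\ref{Factor}, \(j_0(\Gamma)\) is disjoint from \(\Sigma_{2,1}\). So \(q'_{1,1}=j_0(p^s_{1,1})\cup p_{2,1}\). It follows that for all \(m\) and \(n\),
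\[q'_{m,n}=j_0(p^s_{m,n})\cup p^r_{m+1,n}.\]
Therefore the entry \((m,n)\) of \(j_0(\theta_1^s)(\theta_0^r(p))\) is
\[j_1(j_0(p_{m,n}))\ \cup\ j_1(p^r_{m+1,n})\ \cup\ j_0(p^s_{m,n+1})\ \cup\ p^r_{m+1,n+1}.\]
Symmetrically, \(j_1^s(j_0^r(G))\) is generated by the conditions \(j_1(\theta_0^r)(\theta_1^s(p))\), whose entry \((m,n)\) is
\[j_0(j_1(p_{m,n}))\ \cup\ j_1(p^r_{m+1,n})\ \cup\ j_0(p^s_{m,n+1})\ \cup\ p^s_{m+1,n+1}.\]
The first three terms of these two expressions are equal. Taking unions over \(p\in G\), we see that the entries \((m,n)\) of our two arrays agree outside \(\Sigma_{m+1,n+1}\). On \(\Sigma_{m+1,n+1}\), both equal \(g_{m+1,n+1}\) unless \(m=n=0\). In that case they equal \(g_{1,1}\circ\tilde r\) and \(g_{1,1}\circ\tilde s\) respectively. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(b)]
If \(U_r\) and \(W_s\) commute, then \(j_0^r\circ j_1^s=j_1^s\circ j_0^r\). By Lemma~\ref{Corner}, \(c_{r(\ell)}=c_{s(\ell)}\) for all \(\ell\), so \(r=s\).

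Conversely suppose \(r=s\). By Lemma~\ref{Corner} and the fact that \(G\) is recoverable from \(g\), we have \(j_0^r(j_1^s(G))=j_1^s(j_0^r(G))\). Consider the two elementary embeddings \(j_0^r(j_1^s)\) and \(j_1^s\restriction M_0[G_0^r]\) of \(M_0[G_0^r]\). Both extend \(j_0(j_1)=j_1\restriction M_0\). They also agree on \(G_0^r\), since
\[j_0^r(j_1^s)(G_0^r)=j_0^r(j_1^s(G))=j_1^s(G_0^r).\]
Every element of \(M_0[G_0^r]\) is the interpretation of a name in \(M_0\), so the two embeddings are equal. By Theorem~\ref{Cited}(ii), \(U_r\) and \(W_s\) commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(c)]
By symmetry it is enough to prove the first equivalence. Let \(M=M_{W_s}=M_1[G_1^s]\).

We claim that \(U_r\I W_s\) if and only if \(j_0^r(G_1^s)\in M\). The forward direction is clear. For the converse, fix \(x\in M\), and take a set of names \(y\in M_1\) such that every element of \(x\) is \(\tau^{G_1^s}\) for some \(\tau\in y\). Then \(j_0\restriction y=j_1(j_0)\restriction y\) belongs to \(M_1\), and
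\[j_0^r(\tau^{G_1^s})=j_0(\tau)^{j_0^r(G_1^s)}.\]
So if \(j_0^r(G_1^s)\in M\), then \(j_0^r\restriction x\in M\). This proves the claim.

The poset \(j_0(j_1(\bP))=j_1(j_0(\bP))\) belongs to \(M_1\). Thus \(j_0^r(G_1^s)\in M\) if and only if the array \(j_0^r(j_1^s(g))\) belongs to \(M\). The array \(j_1^s(j_0^r(g))\) certainly belongs to \(M\), and so does the rectangle \(\Gamma\). By Lemma~\ref{Corner}, it follows that \(\langle c_{s(\ell)}:\ell<\omega\rangle\in M\), and that
\[U_r\I W_s\iff\langle c_{r(\ell)}:\ell<\omega\rangle\in M.\]
If \(\ran(r)\subseteq\ran(s)\), then this sequence is obtained from \(\langle c_{s(\ell)}:\ell<\omega\rangle\) by composing with \(s^{-1}\circ r\), so it belongs to \(M\). Otherwise some \(c_{r(\ell)}\) is missing from \(M\) by Lemma~\ref{Lift}.
\end{proof}

\subsection{The Cartesian product}
The failure of (1) is witnessed by the coloring \(g_{0,0}:\mu_0\times\mu_1\to2\).

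\begin{lma}\label{Rectangle}
If \(A\subseteq\mu_0\) and \(B\subseteq\mu_1\) are unbounded, then \(g_{0,0}\) is not constant on \(A\times B\).
\end{lma}
\begin{proof}
Let \(A_0\) consist of the first \(\delta_1^+\) elements of \(A\). By the chain condition, the enumeration of \(A_0\) has a name that involves at most \(2^{\delta_1}\) conditions. Fix \(\beta_0<\mu_1\) such that the entry \((0,0)\) of each of these conditions has domain contained in \(\mu_0\times\beta_0\). Since \(\bP_{0,0}=\bA(\mu_0\times\mu_1)\), we can factor
\[\bP\cong\bP^-\times\bA(\mu_0\times[\beta_0,\mu_1)).\]
Then \(A_0\) lies in the extension \(V[G^-]\) by the first factor, and the rest of \(g_{0,0}\) is generic over \(V[G^-]\). Take \(\beta\in B\) with \(\beta\geq\beta_0\). Conditions in the second factor have size at most \(\delta_1\), whereas \(|A_0|=\delta_1^+\). So those that take both values on \(A_0\times\{\beta\}\) are dense.
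\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(a)]
Let \(R\) be the set of pairs \(((z,\alpha),(z',\beta))\) in \((\delta_0\times\mu_0)\times(\delta_1\times\mu_1)\) such that \(g_{0,0}(\alpha,\beta)=1\). Since \(j_k[\mu_k]\subseteq\mu_k\), every set in \(U_r\) projects onto an unbounded subset of \(\mu_0\), and every set in \(W_s\) projects onto an unbounded subset of \(\mu_1\). By Lemma~\ref{Rectangle}, neither \(R\) nor its complement belongs to \(U_r\times W_s\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(d)]
The embedding \(j_k\) is continuous at every limit ordinal whose cofinality in \(V\) is neither \(\delta_k\) nor \(\mu_k\). Its lifts agree with it on the ordinals. So \(j_0^r\) and \(j_1^s\) have no common discontinuity point.

Suppose \(\lambda\) is an infinite cardinal and \(f:\delta_0\times\mu_0\to\lambda\). If \(\lambda<\delta_0\), then \(f\) is constant on a set in \(U_r\). If \(\lambda>\mu_0\), then \(f\) takes fewer than \(\lambda\) values. Assume \(\delta_0<\lambda<\mu_0\). The ordinal \([f]_{U_r}\) has the form \(j_0(f')(\delta_0,\mu_0)\) for some \(f':\delta_0\times\mu_0\to\lambda\) in \(V\), and \(f=f'\) modulo \(U_r\). Since \(E_0\) is \(\mu_0\)-complete, \(f'\) agrees with a function of the first coordinate on a set in \(D_0\ltimes E_0\subseteq U_r\). So \(f\) takes at most \(\delta_0\) values on a set in \(U_r\). The argument for \(W_s\) is the same.
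\end{proof}

\section{The lower bound}
This section proves Theorem~\ref{Lower}. Assume that there is no inner model with four measurable cardinals. Then the core model \(K\) exists \cite{JensenSteel} and has at most three measurable cardinals. We use two theorems about \(K\).

The first says that if \(j:V\to M\) is elementary and \(M\) is closed under \(\omega\)-sequences, then \(j\restriction K:K\to K^M\) is an iteration map \cite{Schindler}. Under our assumption, the iteration is linear, uses only normal measures, and has increasing critical points. The second is a form of the covering lemma: if \(\lambda>\omega_2\) is regular in \(K\) and \(\cf(\lambda)<|\lambda|\), then \(\lambda\) is measurable in \(K\) \cite{Mitchell}.

Given an ultrapower embedding \(j:V\to M\), write \(i_{\alpha,\beta}\) for the maps of the associated iteration and \(\kappa_\alpha\) for its critical points. Each \(\kappa_\alpha\) equals \(i_{0,\alpha}(\kappa)\) for some measurable cardinal \(\kappa\) of \(K\). We say that \(\kappa\) is {\it used} at stage \(\alpha\). In that case
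\begin{equation}\label{Used}
\sup j[\kappa]\leq\kappa_\alpha<j(\kappa),
\end{equation}
so \(j\) is discontinuous at \(\kappa\). The following is standard, but we include the proof.

\begin{lma}\label{Finite}
The iteration associated to \(j\) is finite.
\end{lma}
\begin{proof}
Otherwise some \(\kappa\) is used at infinitely many finite stages. Then \(\lambda=\sup_{n<\omega}\kappa_n\) is equal to \(i_{0,\omega}(\kappa)\). All later critical points are at least \(\lambda\), so \(\lambda\) is regular in \(K^M\). It has cofinality \(\omega\) in \(M\) and lies above the critical point of \(j\). By the covering lemma applied in \(M\), \(\lambda\) is measurable in \(K^M\).

Thus \(\lambda=j(\kappa')\) for some measurable cardinal \(\kappa'\) of \(K\). But \(j\) sends ordinals below \(\kappa\) to ordinals below \(\lambda\), and ordinals above \(\kappa\) to ordinals above \(\lambda\). So \(\lambda=j(\kappa)\). By elementarity \(\cf(\kappa)=\omega\), so \(j\) is continuous at \(\kappa\). This contradicts \eqref{Used}.
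\end{proof}

We also need the following fact, which is a theorem of ZFC.

\begin{lma}\label{Small}
Suppose \(W\) is a nonprincipal \(\kappa\)-complete ultrafilter on an uncountable cardinal \(\kappa\), and \(U\) is an ultrafilter on \(X\). Suppose \(h:X\to Z\), where \(|Z|<\kappa\), and every function from \(X\) to \(\kappa\) is equal modulo \(U\) to one of the form \(f\circ h\). Then \(U\times W\) is an ultrafilter.
\end{lma}
\begin{proof}
Let \(D=h_*(U)\). Fix \(R\subseteq X\times\kappa\), and let \(R_x=\{\alpha:(x,\alpha)\in R\}\). Since \(\kappa\) is inaccessible, for each \(\alpha<\kappa\) there is a function \(F_\alpha:Z\to P(\alpha)\) such that \(R_x\cap\alpha=F_\alpha(h(x))\) for \(U\)-almost all \(x\). Define
\[F(z)=\{\gamma<\kappa:\forall^W\beta\ \ \gamma\in F_\beta(z)\}.\]

Fix \(\alpha<\kappa\). For \(\beta>\alpha\), the set \(\{z:F_\beta(z)\cap\alpha=F_\alpha(z)\}\) belongs to \(D\). Since \(2^{|Z|}<\kappa\), this set is the same for \(W\)-almost all \(\beta\). Hence \(F(z)\cap\alpha=F_\alpha(z)\) for \(D\)-almost all \(z\), and so
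\begin{equation}\label{Agree}
R_x\cap\alpha=F(h(x))\cap\alpha\quad\text{for \(U\)-almost all }x.
\end{equation}
By hypothesis, every function from \(X\) to \(\kappa\) is bounded modulo \(U\). If \(R_x\neq F(h(x))\) for \(U\)-almost all \(x\), then applying this to \(x\mapsto\min(R_x\mathbin\triangle F(h(x)))\) contradicts \eqref{Agree}. So there is a set \(A\in U\) on which \(R_x=F(h(x))\).

Shrinking \(A\) and replacing \(R\) by its complement if necessary, we may assume that \(R_x\in W\) for all \(x\in A\). There are fewer than \(\kappa\) such sets \(R_x\), so their intersection \(B\) belongs to \(W\). Then \(A\times B\subseteq R\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lower}]
We must show that (4) implies (1), and we may assume that \(U\) and \(W\) are nonprincipal ultrafilters on ordinals. Let \(S_U\) and \(S_W\) be the sets of measurable cardinals of \(K\) used in the iterations associated to \(j_U\) and \(j_W\). These sets are nonempty, and they are disjoint by (4) and \eqref{Used}. Since \(K\) has at most three measurable cardinals, one of them is a singleton. By symmetry assume \(S_W=\{\kappa\}\).

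Then \(\kappa\) is the critical point of \(j_W\), so \(W\) is \(\kappa\)-complete. By Lemma~\ref{Finite}, \([\mathrm{id}]_W=j_W(f)(a)\), where \(a\) is the finite sequence of critical points and \(f\in K\) has domain \(\kappa^{|a|}\). Hence \(\ran(f)\in W\). Replacing \(W\) with an isomorphic ultrafilter, we may assume that \(W\) is on \(\kappa\).

Now consider the iteration associated to \(j_U\), which does not use \(\kappa\). Since its critical points increase, the stages that use cardinals below \(\kappa\) come first. Say there are \(n\) of them, and let \(a=\langle\kappa_0,\dots,\kappa_{n-1}\rangle\). Fix \(\delta<\kappa\) above all the measurable cardinals of \(K\) below \(\kappa\). The remaining critical points lie above \(i_{0,n}(\kappa)\), so \(j_U(\kappa)=i_{0,n}(\kappa)\). Every ordinal below \(j_U(\kappa)\) therefore has the form
\[i_{0,n}(f)(a)=j_U(f)(a)\]
for some \(f:\delta^n\to\kappa\). Let \(h\) be a function into \(\delta^n\) that represents \(a\) in \(M_U\). Then \(h\) satisfies the hypothesis of Lemma~\ref{Small}, and so \(U\times W\) is an ultrafilter.
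\end{proof}

\section{Questions}
Corollary~\ref{Equicon} concerns countably complete ultrafilters, while the conjecture of \cite{Products} allows one of the two ultrafilters to be countably incomplete. It is natural to try replacing \(D_0\) with an ultrafilter on \(\omega\), but we have not carried this out.

\begin{qst}
Is the failure of the conjecture for arbitrary ultrafilters equiconsistent with three measurable cardinals?
\end{qst}

Both ultrafilters in our examples are built from two measures, and the proof of Theorem~\ref{Lower} shows that this cannot be avoided when \(K\) has only finitely many measurable cardinals. We do not know what happens in the presence of larger cardinals.

\begin{qst}
Suppose \(W\) is a normal ultrafilter on a measurable cardinal and \(U\) commutes with \(W\). Must \(U\times W\) be an ultrafilter?
\end{qst}

\end{document}
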